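\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\edim}{edim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{A short proof of the structure theorem for infinite\\
directed unions of local quadratic transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the union of an infinite sequence $\{R_n\}$ of local quadratic
transforms of a regular local ring. Heinzer, Loper, Olberding, Schoutens and
Toeniskoetter proved that $S$ has a smallest proper Noetherian overring $T$,
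that the order valuation rings of the $R_n$ converge to a valuation ring $V$,
and that $S=V\cap T$. We give a short, elementary proof of this theorem and of
the accompanying description of the complete integral closure of $S$. The ring
$T$ is obtained from a descent on embedding dimension and Nakayama's lemma.
This part of the argument does not use regularity, so $T$ exists over every
Noetherian local domain that is not a field.
\end{abstract}

\begin{keyword}
Local quadratic transform \sep Shannon extension \sep Noetherian hull \sep
boundary valuation ring
\MSC[2020] 13H05 \sep 13A15 \sep 13A18
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $R=R_0\subsetneq R_1\subsetneq\cdots$ be regular local rings of dimension
at least $2$, each a local quadratic transform of the one before, and let
$S=\bigcup_n R_n$. When $\dim R=2$, the local domain $S$ is a valuation ring by
a result of Abhyankar \cite[Lemma~12]{Abh}. Shannon
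\cite[Examples~4.7 and~4.17]{Sha} showed that this fails in dimension $3$, and
Granja \cite[Theorem~13]{Gra} determined the sequences for which it holds. The
ring $S$ is now called a \emph{Shannon extension} of $R$.

The structure of an arbitrary Shannon extension $(S,N)$ was found by Heinzer,
Loper, Olberding, Schoutens and Toeniskoetter. Their theorem consists of the
following assertions \cite[Theorem~4.1, Corollary~5.3, Theorems~5.4
and~6.2]{HLOST}.
\begin{enumerate}
\item[(A)] There is an $N$-primary principal ideal $xS$. For any such ideal,
$T=S[1/x]$ is the smallest proper Noetherian overring of $S$, and $T$ is a
localization of $R_n$ for $n\gg0$.
\item[(B)] The order valuation rings $V_n$ of the $R_n$ have exactly one limit
point $V$ in the patch topology, and $V$ consists of the elements that lie in
$V_n$ for $n\gg0$.
\item[(C)] $S=V\cap T$.
\item[(D)] If $S$ is archimedean, its complete integral closure is $W\cap T$,
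where $W$ is the rank $1$ valuation overring of $V$.
\end{enumerate}
Later work on these rings \cite{HOT,GHOT,Gue} quotes the theorem from
\cite{HLOST}, and we know of no other proof.

Most of the labor in \cite{HLOST} goes into (A). Lipman's theory of transforms
of ideals \cite{Lip} and a calculation with regular parameters are used to bound
the number of $V_n$ that contain $S$. The element $x$ is then found by studying
the localizations of $S$ at its nonmaximal primes. Richman's flatness criterion
\cite{Ric} and a theorem of Heinzer and Roitman \cite{HR} show that $S[1/x]$ is
a localization of $R_n$. Finally, minimality is deduced from the existence of
DVRs dominating Noetherian local domains.

We use none of these tools. In Lemma~\ref{descent} we attach to $R_n$ a positive
integer that never increases with $n$, and in Proposition~\ref{primary} we see
that the radical of $\m_nS$ can grow only when this integer drops. Here $\m_n$
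is the maximal ideal of $R_n$. This produces $x$, and the rest of (A) follows in
Theorem~\ref{hull} by clearing denominators and applying Nakayama's lemma.
Valuations, unique factorization and regularity play no part, so (A) is proved
for quadratic sequences of arbitrary Noetherian local domains. We have not found
this extension in the literature.

Assertion (B) is Theorem~\ref{limit}. Here we keep the underlying idea of
\cite[Lemma~5.2]{HLOST}, but replace the transforms of an ideal by a single
minimal fraction, and we prove the inequality on orders that is quoted there.
Assertion (C) is Theorem~\ref{decomposition}, where one denominator is followed
until it becomes a unit. The descriptions of $T$ by DVRs that complete
\cite[Theorem~4.1]{HLOST} come afterwards, in Corollary~\ref{dvrs}. In
Theorem~\ref{cic} we derive (D) directly from (C), together with the uniqueness
of $W$, for which \cite{HLOST} appeals to a result of Heinzer and Ohm \cite{HO}.

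We assume only textbook commutative algebra \cite{Mat} and the standard
description of one blow-up of a regular local ring, recalled after
Setting~\ref{regular}. Other citations serve to give credit. Local rings are not
assumed Noetherian, an \emph{overring} of a domain is a ring between it and its
quotient field, and a \emph{localization} is a ring of fractions with respect to
any multiplicative set. For a Noetherian local ring $A$, we write $\edim A$ for
the minimal number of generators of its maximal ideal.

\section{The maximal ideal of the union of a quadratic sequence}

The aim of this section is to find an $N$-primary principal ideal. Regularity is
not assumed until Section~\ref{sec boundary}.

\begin{setting}\label{general}
The following notation is fixed for the whole paper.
\begin{enumerate}
\item[(1)] $(R,\m)=(R_0,\m_0)$ is a Noetherian local domain with quotient field
$F\ne R$, and $d=\edim R$.
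\item[(2)] For $n\ge0$, the ring $(R_{n+1},\m_{n+1})$ is a \emph{local quadratic
transform} of $R_n$. That is, for some nonzero $x_n\in\m_n$, it is the
localization of $R_n[\m_n/x_n]$ at a prime ideal containing $\m_n$.
\item[(3)] $S=\bigcup_nR_n$, a local domain with maximal ideal
$N=\bigcup_n\m_n$.
\end{enumerate}
\end{setting}

From $\m_nR_{n+1}=x_nR_{n+1}\subseteq\m_{n+1}$ we obtain
\begin{equation}\label{chain}
\m_nS=x_nS,\qquad x_0S\subseteq x_1S\subseteq\cdots,\qquad N=\bigcup_n x_nS.
\end{equation}
We use the following ideals of $S$, which are variants of those in
\cite[Notation~2.5 and Lemma~2.6]{HLOST}:
\[
J_n=\bigcap_{i\ge n}x_nx_{n+1}\cdots x_iS.
\]
They satisfy $J_n=x_nJ_{n+1}\subseteq x_nN$.

\begin{lemma}\label{descent}
Assume Setting~\ref{general}. There are at most $d-1$ indices $n$ with
$x_n\in J_{n+1}$.
\end{lemma}

\begin{proof}
Put $A_n=R_n/(J_n\cap R_n)$ and $t_n=\edim A_n$. The ideal $x_nN$ contains $J_n$
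and $\m_n^2$ but not $x_n$. Hence the image of $x_n$ belongs to a minimal
generating set of the maximal ideal of $A_n$. Thus $t:=t_n\ge1$, and we can write
\[
\m_n=(x_n,y_2,\dots,y_t)R_n+(J_n\cap R_n).
\]
The $R_n$-algebra $R_n[\m_n/x_n]$ is then generated by the $y_j/x_n$ together
with elements of $J_{n+1}$. So its image in $A_{n+1}/x_nA_{n+1}$ is generated by
$t-1$ elements over the field $k=R_n/\m_n$. It follows that
$A_{n+1}/x_nA_{n+1}$ is a quotient of a localized polynomial ring
$k[Y_2,\dots,Y_t]_\p$. The latter is a regular local ring of dimension at most
$t-1$, so
\[
\edim (A_{n+1}/x_nA_{n+1})\le t_n-1.
\]
Therefore $t_{n+1}\le t_n$ for all $n$, and $t_{n+1}\le t_n-1$ if
$x_n\in J_{n+1}$. Since $t_0\le d$ and every $t_n\ge1$, the second case occurs
at most $d-1$ times.
\end{proof}

\begin{definition}\label{transform}
For nonzero $f\in R_n$, let $\ord_n f$ be the largest $e$ with $f\in\m_n^e$, and
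put
\[
\tau_nf=f/x_n^{\ord_n f}\in R_{n+1}.
\]
The \emph{successive transforms} of $f\in R_n$ are the elements $f_i\in R_i$,
$i\ge n$, given by $f_n=f$ and $f_{i+1}=\tau_if_i$. Let $E_n$ be the set of
nonzero $f\in R_n$ such that $f_i$ is a unit of $R_i$ for some $i$, and hence for
all larger $i$.
\end{definition}

The condition defining $E_n$ occurs in \cite[Proposition~4.4]{HLOST}, where it
describes the units of the already constructed ring $T$. Here it comes first.

\begin{proposition}\label{primary}
Assume Setting~\ref{general}.
\begin{enumerate}
\item[{\rm(1)}] For all but at most $d-1$ indices $n$, we have $x_n\in E_{n+1}$
and $\sqrt{x_nS}=\sqrt{x_{n+1}S}$.
\item[{\rm(2)}] The ideal $x_nS$ is $N$-primary for $n\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $x_n\notin J_{n+1}$. Let $f_i$, $i>n$, be the successive transforms of
$x_n\in R_{n+1}$, and let $e_i=\ord_if_i$. Then
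\[
x_n=x_{n+1}^{e_{n+1}}\cdots x_i^{e_i}f_{i+1}\qquad(i>n).
\]
If every $e_i$ were positive, $x_n$ would lie in $J_{n+1}$. So some $e_i$ is
zero. Then $f_i=f_{i+1}$ is a unit, and $x_n\in E_{n+1}$. By \eqref{chain}, the
displayed product divides a power of $x_{n+1}$ in $S$, whence
$\sqrt{x_nS}=\sqrt{x_{n+1}S}$. Lemma~\ref{descent} now gives (1). The ideals
$\sqrt{x_nS}$ form an eventually constant chain with union $N$, which gives (2).
\end{proof}

\section{The Noetherian hull}

Two short lemmas complete the proof of (A). The first shows that each ring
$S[1/x_n]$ is Noetherian. The second shows that every proper Noetherian overring
of $S$ contains one of these rings.

\begin{lemma}\label{localization}
Assume Setting~\ref{general}. For every $n$, the ring $B=S[1/x_n]$ is a
localization of $R_n$.
\end{lemma}

\begin{proof}
By \eqref{chain}, each $x_i$ with $i\ge n$ is a unit of $B$. Given $q\in B$,
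write $q=a/b$ with $a,b\in R_i$ and $b\in B^\times$, where $i\ge n$ is as small
as possible. Suppose $i>n$. Multiplying $a$ and $b$ by a suitable unit of $R_i$
puts them in $R_{i-1}[\m_{i-1}/x_{i-1}]$, and multiplying further by a power of
$x_{i-1}$ puts them in $R_{i-1}$. Both multipliers are units of $B$, which
contradicts the choice of $i$. Hence $i=n$, and $B=(R_n\cap B^\times)^{-1}R_n$.
\end{proof}

Cancelling $x_n$ from a fraction is a classical device, usually paired with a
valuation that forces the cancellation to stop; see \cite[Corollary~3.9]{HLOST}
and \cite[Proposition~3.4]{GHOT}. We pair it with Nakayama's lemma. Guerrieri
\cite[Section~2]{Gue} makes a related use of \eqref{chain} in studying
intersections of principal ideals.

\begin{lemma}\label{nakayama}
Assume Setting~\ref{general}. If $A\ne S$ is a Noetherian overring of $S$, then
$NA=A$.
\end{lemma}

\begin{proof}
Suppose $NA\ne A$, so that $NA\cap S=N$. Choose $q\in A\setminus S$ and let
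$D=\{b\in S\mid bq\in S\}$, a nonzero ideal contained in $N$. If $b\in D$, then
$bq\in NA\cap S=N$. By \eqref{chain}, some $x_nS$ contains both $b$ and $bq$, and
so $b/x_n\in D$. Thus $D=ND$, and $DA=(NA)(DA)$. Since $DA$ is finitely
generated, Nakayama's lemma gives $c\in NA$ with $(1-c)DA=0$. As $A$ is a domain,
$c=1$, a contradiction.
\end{proof}

\begin{theorem}\label{hull}
Assume Setting~\ref{general}. There exists $x\in N$ such that $xS$ is
$N$-primary, and the ring $T=S[1/x]$ is the same for all such $x$. Moreover:
\begin{enumerate}
\item[{\rm(1)}] $T$ is a localization of $R_n$ for $n\gg0$.
\item[{\rm(2)}] $T$ is a proper Noetherian overring of $S$, and it is contained
in every proper Noetherian overring of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $S[1/x]$ depends only on $\sqrt{xS}$. By Proposition~\ref{primary}, $x$
exists and $T=S[1/x_n]$ for $n\gg0$. Lemma~\ref{localization} gives (1). In
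particular $T$ is Noetherian, and $T\ne S$ because $1/x\notin S$. If $A$ is a
proper Noetherian overring of $S$, then $1\in NA=\bigcup_nx_nA$ by
Lemma~\ref{nakayama}. So $x_n$ is a unit of $A$ for $n\gg0$, and $T\subseteq A$.
\end{proof}

As in \cite{HLOST}, we call $T$ the \emph{Noetherian hull} of $S$.

\section{The boundary valuation ring and the decomposition}\label{sec boundary}

We now return to the hypotheses of \cite{HLOST} and prove (B) and (C).

\begin{setting}\label{regular}
Keep Setting~\ref{general}, and suppose that $R$ is regular and $\dim R_n\ge2$
for all $n$. Thus $d=\dim R$. Let $T$ be the Noetherian hull of $S$.
\end{setting}

The following facts are standard consequences of the associated graded ring of a
regular local ring being a polynomial ring; see \cite[Section~1]{Abh2} and
\cite[Section~38]{Nag}.
\begin{enumerate}
\item[(a)] Each $R_n$ is regular, and $\ord_n$ extends to a discrete valuation of
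$F$. Its valuation ring $V_n$ is the \emph{order valuation ring} of $R_n$.
\item[(b)] Extend $x_n\in\m_n\setminus\m_n^2$ to a regular system of parameters
$x_n,y_2,\dots,y_r$ of $R_n$, and put $k=R_n/\m_n$. Then $R_{n+1}/x_nR_{n+1}$ is
a localized polynomial ring $k[Y_2,\dots,Y_r]_\p$, where $Y_j$ is the image of
$y_j/x_n$.
\item[(c)] $V_n$ is the localization of $R_{n+1}$ at its height $1$ prime
$x_nR_{n+1}$. In particular, $V_n$ dominates $R_n$ but not $R_{n+1}$.
\end{enumerate}

The next inequality is classical; see for instance
\cite[Lemma~3.6 and Remark~3.7]{HKT}. We include a proof valid for all residue
fields.

\begin{lemma}\label{order}
Assume Setting~\ref{regular}. If $0\ne f\in R_n$, then
$\ord_{n+1}(\tau_nf)\le\ord_nf$.
\end{lemma}

\begin{proof}
Let $e=\ord_nf$, and use the notation of (b). The element $f$ is a form of degree
$e$ in $x_n,y_2,\dots,y_r$ with coefficients in $R_n$, not all in $\m_n$. So the
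image of $\tau_nf$ in $k[Y]_\p$ is a nonzero polynomial $g$ of degree at most
$e$. Let $\kappa$ be the residue field of $k[Y]_\p$, and let $\eta_j\in\kappa$ be
the residue of $Y_j$. For $h\in k[Y]$, the constant term of $h(\eta+Z)$ is the
residue of $h$. Hence $Y_j\mapsto\eta_j+Z_j$ defines a local homomorphism
\[
R_{n+1}\longrightarrow k[Y]_\p\longrightarrow\kappa[[Z_2,\dots,Z_r]].
\]
It maps $\m_{n+1}^{e+1}$ into $(Z_2,\dots,Z_r)^{e+1}$, and it maps $\tau_nf$ to
$g(\eta+Z)$, a nonzero polynomial of degree at most $e$. Therefore
$\tau_nf\notin\m_{n+1}^{e+1}$.
\end{proof}

The \emph{patch topology} on the set of valuation overrings of $R$ is generated
by the sets $\{U\mid q\in U\}$, $q\in F$, and their complements. It is Hausdorff.

\begin{theorem}\label{limit}
Assume Setting~\ref{regular}. Each $q\in F$ satisfies either $q\in V_n$ for
$n\gg0$, or $q\notin V_n$ for $n\gg0$. The set
\[
V=\{q\in F\mid q\in V_n\text{ for }n\gg0\}
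\]
is a valuation ring dominating $S$. In the patch topology the $V_n$ converge to
$V$, and $V$ is their only limit point.
\end{theorem}

\begin{proof}
Let $q\ne0$. Let $\mu_n$ be the least value of $\min\{\ord_na,\ord_nb\}$ over all
expressions $q=a/b$ with $a,b\in R_n$, and let $e=\min_n\mu_n$. We claim that
\begin{equation}\label{step}
\mu_n=e\ \text{ and }\ q\in V_n\quad\Longrightarrow\quad
\mu_{n+1}=e\ \text{ and }\ q\in V_{n+1}.
\end{equation}
The hypotheses allow us to write $q=a/b$ with $a,b\in R_n$ and
$\ord_na\ge\ord_nb=e$. Then $q=a'/b'$, where $a'=a/x_n^e$ and
$b'=b/x_n^e=\tau_nb$ lie in $R_{n+1}$. By Lemma~\ref{order},
\[
\ord_{n+1}b'\le e\le\mu_{n+1}\le\min\{\ord_{n+1}a',\ord_{n+1}b'\}.
\]
Equality holds throughout, which proves \eqref{step}.

The numbers $\mu_n$ are the same for $q$ and $1/q$, and one of these two elements
lies in $V_n$. So \eqref{step} shows that $\mu_n=e$ for all large $n$. For such
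$n$, it also shows that $q\in V_n$ implies $q\in V_{n+1}$. This proves the first
assertion.

The set $V$ is clearly a ring. If $q\notin V$, then $1/q\in V_n$ for $n\gg0$, so
$V$ is a valuation ring. It dominates $S$ because $V_i$ dominates $R_n$ for all
$i\ge n$. The first assertion says exactly that $V_n\to V$ in the patch topology.
The $V_n$ are pairwise distinct by (c), so $V$ is a limit point of $\{V_n\}$, and
it is the only one since the topology is Hausdorff.
\end{proof}

The ring $V$ is the \emph{boundary valuation ring} of $S$. In the next proof we
track the transforms of a denominator. This is also done in
\cite[Section~5]{HOT}, where the structure theorem is taken as known.

\begin{theorem}\label{decomposition}
Assume Setting~\ref{regular}. Then $S=V\cap T$.
\end{theorem}

\begin{proof}
Each $\tau_n$ is multiplicative by (a), so each $E_n$ is multiplicatively closed.
By Proposition~\ref{primary}, choose $s$ such that $x_sS$ is $N$-primary and
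$x_n\in E_{n+1}$ for all $n\ge s$. If $n\ge s$ and $f\in E_n$, then
$\tau_nf\in E_{n+1}$, and so $f=x_n^{\ord_nf}\,\tau_nf\in E_{n+1}$. Hence $x_s$
and all its powers lie in $E_n$ for every $n>s$.

We know that $S\subseteq V\cap T$. Let $q\in V\cap T$. Since $T=S[1/x_s]$, there
is a power $b$ of $x_s$ with $bq\in S$. Choose $n>s$ such that $bq\in R_n$ and
$q\in V_i$ for all $i\ge n$. Let $b_i$, $i\ge n$, be the successive transforms of
$b\in R_n$. Suppose $b_iq\in R_i$, and put $e=\ord_ib_i$. Then $b_iq\in\m_i^e$
because $q\in V_i$, and so $b_{i+1}q=b_iq/x_i^e\in R_{i+1}$. By induction,
$b_iq\in R_i$ for all $i\ge n$. As $b\in E_n$, some $b_i$ is a unit of $R_i$.
Thus $q\in R_i\subseteq S$.
\end{proof}

The remaining statements of \cite[Theorem~4.1]{HLOST} were not needed above, and
they follow quickly.

\begin{corollary}\label{dvrs}
Assume Setting~\ref{regular}, and take an empty intersection to be $F$.
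\begin{enumerate}
\item[{\rm(1)}] $T$ is a regular UFD, and it is the intersection of the DVR
overrings of $S$ other than $S$.
\item[{\rm(2)}] $T$ is the intersection of those rings $R_P$, with $P$ a height
$1$ prime of $R$, and those rings $V_n$ that contain $S$.
\item[{\rm(3)}] At most $d-1$ of the $V_n$ contain $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) As a localization of a regular local ring, $T$ is a regular UFD. So it is the
intersection of the DVRs $T_Q$, where $Q$ has height $1$. These properly contain
$S$, and every DVR overring properly containing $S$ contains $T$ by
Theorem~\ref{hull}.

(2) The listed rings are DVRs that do not dominate $S$, so they contain $T$ by
(1). It remains to see that each $U=T_Q$ as above is listed. Let $n$ be least
such that $x_n$ is a unit of $U$. Then $U$ is a localization of $S[1/x_n]$, so
Lemma~\ref{localization} gives $U=(R_n)_P$ for a prime $P$, necessarily of height
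$1$. If $n=0$ we are done. Otherwise $x_{n-1}\in P$, so $P=x_{n-1}R_n$ and
$U=V_{n-1}$ by (c).

(3) If $S\subseteq V_n$, then $x_{n+1}V_n=\m_{n+1}V_n=V_n\ne x_nV_n$ by (c).
Hence $\sqrt{x_nS}\ne\sqrt{x_{n+1}S}$, and Proposition~\ref{primary}(1) applies.
\end{proof}

\section{The complete integral closure}

We finish by deducing (D) from the decomposition. The \emph{complete integral
closure} $S^*$ of $S$ consists of those $q\in F$ for which some nonzero $c\in S$
satisfies $cq^j\in S$ for all $j\ge1$. The ring $S$ is \emph{archimedean} if
$\bigcap_ja^jS=0$ for every $a\in N$. Normal Noetherian domains and rank $1$
valuation rings are completely integrally closed, so any overring of $S$ of
either kind contains $S^*$. We include the non-archimedean case, which is part of
\cite[Theorem~6.9]{HLOST} and is argued in the same way there.

\begin{theorem}\label{cic}
Assume Setting~\ref{regular}. If $S$ is not archimedean, then $S^*=T$. If $S$ is
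archimedean, then $V$ has a height $1$ prime $P$, and with $W=V_P$ the following
hold.
\begin{enumerate}
\item[{\rm(1)}] $S^*=(N:_FN)=W\cap T$.
\item[{\rm(2)}] $W$ is the only rank $1$ valuation overring of $S$ whose
intersection with $T$ is $S^*$.
\item[{\rm(3)}] $P=NV$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $xS$ be $N$-primary. If $S$ is not archimedean, there is a nonzero
$c\in\bigcap_jx^jS$, because every element of $N$ has a power in $xS$. Then
$cT\subseteq S$, so $T\subseteq S^*\subseteq T$.

Now let $S$ be archimedean. If $a\in S\cap\bigcap_jx^jV$, then
$a/x^j\in V\cap T=S$ for all $j$, so $a=0$. Every nonzero ideal of $V$ contains a
nonzero element of $S$, and therefore $\bigcap_jx^jV=0$. Since the ideals of $V$
form a chain, each nonzero one contains a power of $x$. Thus $P=\sqrt{xV}$ is the
smallest nonzero prime of $V$. The ring $W=V_P$ has rank $1$ and maximal ideal
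$PV_P=P$. Let $w$ be its real valuation with $w(x)=1$.

(1) We have $P\cap T=P\cap V\cap T=P\cap S=N$, so $N$ is an ideal of $W\cap T$.
If $qN\subseteq N$, then $xq^j\in S$ for all $j$. Hence
\[
W\cap T\subseteq(N:_FN)\subseteq S^*\subseteq W\cap T.
\]

(2) Let $W'$ be a rank $1$ valuation overring of $S$ with $W'\cap T=W\cap T$.
Since $1/x\in T\setminus W$, we have $1/x\notin W'$. So $W'$ has a real valuation
$w'$ with $w'(x)=1$. For nonzero $a\in S$ and integers $j,l\ge1$, the element
$a^j/x^l$ lies in $T$. Hence $w(a)\ge l/j$ if and only if $w'(a)\ge l/j$. Thus
$w$ and $w'$ agree on $S$, and so on $F$.

(3) If $N$ is principal, then the archimedean ring $S$ is a DVR, so $V=S$ and
$P=N$. Otherwise each $x_nS$ is properly contained in some $x_iS$, so that
$x_n\in x_iN$. Then $N=N^2$, which forces $\inf w(N)=0$. Given $p\in P$, choose
$a\in N$ with $w(a)<w(p)$. Then $p/a\in P\subseteq V$, so $p\in NV$. The reverse
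inclusion holds because $N\subseteq P$.
\end{proof}

\end{document}
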